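\documentclass[11pt]{amsart}

\usepackage{a4wide, amsmath, amsfonts, amssymb, amsthm}
\usepackage[hyperfootnotes=false]{hyperref}
\usepackage{enumerate}

\allowdisplaybreaks[2]

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\simplex}{\overline{\Delta}^d_+}
\newcommand{\Vu}{V^{\mathrm{u}}}
\newcommand{\tr}{\operatorname{tr}}
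\renewcommand{\epsilon}{\varepsilon}

\title[Sharp regret bounds for universal portfolios]{Sharp regret bounds for model-free universal portfolios}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
  In the rough path framework of Allan, Cuchiero, Liu and Pr\"omel, we construct a single universal portfolio which has bounded regret against every H\"older ball of functionally controlled portfolios, uniformly over all price paths and time horizons. Its logarithmic wealth even exceeds, up to an additive constant, that of the best retrospectively chosen portfolio times a factor larger than one. The logarithm of the minimax regret against a ball of large radius $K$ is of order $K$ for two assets, and $K^2$ for more than two. For the larger class of H\"older portfolio maps, we find the exact order of the minimax regret in terms of the realized variance, in every dimension and including the logarithmic factors in the critical cases. The same portfolio attains all of these rates.
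\end{abstract}

\maketitle

\section{Introduction}

The \emph{regret} of an investor against a class of portfolios is the amount by which her logarithmic wealth falls short of that of the best portfolio in the class, chosen with hindsight. T.~Cover \cite{Cover1991} discovered that a wealth-weighted average of the constant rebalanced portfolios has small regret on every price sequence. In discrete time this regret is logarithmic in the horizon \cite{Cover1996}.

In stochastic portfolio theory, portfolios are functions of the market weights $\mu = (\mu^1,\dots,\mu^d)$, so the natural benchmark classes are infinite-dimensional. Cover's construction was extended to such classes in \cite{Wong2015,Cuchiero2019}. In continuous time, \cite{Cuchiero2019} obtains a pathwise regret of $o(\tr[\mu]_T)$ against functionally generated portfolios. Allan, Cuchiero, Liu and Pr\"omel \cite{Allan2023} used rough integration to remove the gradient structure. They considered the \emph{functionally controlled portfolios}
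\begin{equation}\label{eq:intro portfolio}
  \pi^i_t = \mu^i_t \big(F^i(\mu_t) + 1 - \mu_t \cdot F(\mu_t)\big), \qquad \|F\|_{C^s} \leq K,
\end{equation}
for $s \in (2,3]$, and proved in \cite[Theorem~4.12]{Allan2023} that every mixture with full support has regret
\begin{equation}\label{eq:intro old}
  o\Big(\big(1 + \|\mu\|_{p,[0,T]}^2\big)\big(\|\mu\|_{p,[0,T]} + \|A^\mu\|_{\frac p2,[0,T]} + \tr[\mu]_T\big)\Big),
\end{equation}
provided that this clock diverges. Here $p \in (2,3)$, and $A^\mu$ is the rough path lift of $\mu$. The clock may also be summed over unit time intervals. As they point out in \cite[Remark~4.14]{Allan2023}, this does not mean that the universal portfolio does as well as the best one.

Subsequent work on model-free universal portfolios in continuous time has treated finite-dimensional classes. Han and Schied \cite{Han2025} construct Cover's original portfolio by F\"ollmer integration. Chiu \cite{Chiu2024} proves a logarithmic regret bound against the convex hull of finitely many strategies, and notes that the earlier nonparametric results leave the rate of convergence open. We are not aware of any improvement of \eqref{eq:intro old}, or of any minimax lower bound, for the class \eqref{eq:intro portfolio}.

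The purpose of this article is to determine how small the regret can be made. We keep the market, the admissible portfolios and the benchmarks of \cite{Allan2023}, and allow any smoothness $s > s_0$, where $s_0 \in (p-1,2]$ is fixed arbitrarily. Our results are as follows.

\begin{itemize}
  \item We construct one universal portfolio, with relative wealth $\Vu$, such that for all $s > s_0$ and $K > 0$ the best wealth $V^{\ast,s,K}$ in the class \eqref{eq:intro portfolio} satisfies
  \begin{equation*}
    \log \Vu_T \geq (1 + c) \log V^{\ast,s,K}_T + c \tr[\mu]_T - C
  \end{equation*}
  for every price path and every $T$; see Theorem~\ref{thm:bounded}. The constants $c, C > 0$ depend neither on the path nor on $T$. In particular, \eqref{eq:intro old} is replaced by a constant.
  \item In Theorem~\ref{thm:radius} we show that the logarithm of the smallest possible uniform regret bound is of order $K$ if $d = 2$, and of order $K^2$ if $d \geq 3$, as $K \to \infty$.
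  \item The class \eqref{eq:intro portfolio} contains no constant rebalanced portfolio. We therefore also consider all portfolio maps $\pi_t = f(\mu_t)$ with $f$ in a ball of $C^s$. Let $n = d-1$. Theorem~\ref{thm:maps} states that the minimax regret over the paths with $\tr[\log\mu]_T \leq v$ is of exact order
  \begin{equation}\label{eq:rate}
    \rho_{n,s}(v) :=
    \begin{cases}
      v^{n/(n+2s)} & \text{if } 2s > n,\\
      \sqrt{v}\, \log v & \text{if } 2s = n \text{ and $n$ is odd},\\
      \sqrt{v \log v} & \text{if } 2s = n \text{ and $n$ is even},\\
      v^{(n-1-s)/(n-2)} & \text{if } 2s < n,
    \end{cases}
  \end{equation}
  and that $\Vu$ attains it without knowing $s$, $K$ or $v$.
  \item Our portfolio is a mixture in the sense of Cover, but over path-dependent strategies. For $d \geq 3$, Proposition~\ref{prop:necessity} shows that no mixture over a class \eqref{eq:intro portfolio} has bounded regret, and that the threshold $p-1$ cannot be lowered.
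  \item Theorem~\ref{thm:stochastic} gives consequences for probabilistic models. In particular, it extends the almost sure regret bound of \cite[Theorem~5.4~(ii)]{Allan2023}, for the very mixtures considered there, from smooth diffusions to general continuous semimartingale markets.
\end{itemize}

The main step is to superhedge the supremum of the rough integrals $\int F(\mu) \dd \mu$ at a cost which involves only the quadratic variation, although this supremum admits no bound in terms of the quadratic variation. Several of our tools come from elsewhere. Mixing over a coarse net and learning the finer scales separately is the chaining method of online learning \cite{CesaBianchi2001,Gaillard2015}; see \cite{Liautaud2025} for a wavelet version. The hedge of a single coefficient is in the spirit of the pathwise martingale inequalities of \cite{Beiglbock2015}, and the approximation of a path by means of the Skorokhod map is taken from the theory of truncated variation \cite{Lochowski2012}. Lemma~\ref{lem:improve} adapts the familiar way of beating the market portfolio by harvesting volatility \cite{Fernholz2018}. The lower bound $\sqrt{v \log v}$ uses the stopping argument of Ajtai, Koml\'os and Tusn\'ady \cite{Ajtai1984}. The first exponent in \eqref{eq:rate} is that of online regression \cite{Rakhlin2014}. The last is strictly larger than the exponent $1 - s/n$ found there; its denominator $n-2$ also occurs for occupation measures of diffusions \cite{Wang2023}.

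As in \cite{Allan2023}, short positions are permitted. We do not treat long-only constraints on the investor, or the endpoint $s = p-1$.

\medskip

\noindent\textbf{Outline:} Section~\ref{sec:market} describes the market and the benchmarks. The universal portfolio is constructed in Section~\ref{sec:construction}, and its regret is estimated in Section~\ref{sec:upper}. Section~\ref{sec:lower} contains the matching lower bounds, and Section~\ref{sec:stochastic} deals with probabilistic models. The controlled path estimates needed for admissibility are proved in Appendix~\ref{sec:appendix}.

\section{The pathwise market and the benchmarks}\label{sec:market}

In this section we recall what we need from \cite{Allan2023}, and define the minimax regret.

\subsection{Basic notation}

Let $d \geq 2$ and $n := d-1$. We write $\1 = (1,\dots,1)$ and $\bar e = \1/d$, and denote the canonical basis of $\R^d$ by $(e_i)$. Let $\Delta^d = \{x \in \R^d : x \cdot \1 = 1\}$, and let $\Delta^d_+$ and $\simplex$ be the open and the closed unit simplex. Products and quotients of vectors are taken componentwise. Functions on the simplex are regarded as functions of the first $n$ coordinates.

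For $s = k + \gamma$ with $k \in \N_0$ and $\gamma \in (0,1]$, the space $C^s$ carries the norm $\max_{l \leq k} \|\D^l f\|_\infty + \|\D^k f\|_{\gamma\textup{-H\"ol}}$. Thus, for integer $s$, we only ask that $\D^{s-1} f$ be Lipschitz. Increments are written $\mu_{u,t} = \mu_t - \mu_u$, and $\|\cdot\|_{p,[u,t]}$ is the $p$-variation over $[u,t]$. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided bounds up to multiplicative constants.

We fix $p \in (2,3)$ and $q \geq p$ with $2/p + 1/q > 1$, and set
\begin{equation*}
  \frac1r := \frac1p + \frac1q, \qquad s_0 := \frac pr = 1 + \frac pq.
\end{equation*}
By the choice of $q$, the number $s_0$ can take any value in $(p-1,2]$. All constants may depend on $d$, $p$ and $q$.

\subsection{Controlled paths and relative wealth}

A \emph{price path} is a continuous path $S$ in $(0,\infty)^d$ with Property (RIE); see \cite[Definition~3.1]{Allan2023}. This means that there are partitions with vanishing mesh such that, on each compact interval, the left-point Riemann sums of $\int_0^\cdot S \otimes \d S$ converge uniformly, and one superadditive function of $(u,t)$ dominates both $|S_{u,t}|^p$ and, uniformly over the partitions and their points $u < t$, the power $p/2$ of the norm of the Riemann sum of $\int_u^t S_{u,\cdot} \otimes \d S$.

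The market weights $\mu = S/(S \cdot \1)$ then have a lift $(\mu,A^\mu)$ to a $p$-rough path, which we call a \emph{market path}. Its bracket $[\mu]$ is the quadratic variation of $\mu$. The increments of $[\mu]$ are positive semi-definite and annihilate $\1$.

A continuous path $H$ is \emph{controlled} if $H_{u,t} = H'_u \mu_{u,t} + R^H_{u,t}$ for a continuous path $H'$, with
\begin{equation*}
  \|H\|_{\cV_T} := |H_0| + |H'_0| + \|H'\|_{q,[0,T]} + \|R^H\|_{r,[0,T]} < \infty \qquad \text{for all } T.
\end{equation*}
On $[0,T]$ these paths form a Banach space $\cV_T$. We use the following facts from \cite[Sections~2, 3 and Appendix~A]{Allan2023}. The rough integral $\int H \dd \mu$ is a limit of left-point Riemann sums, and
\begin{equation}\label{eq:rough estimate}
  \bigg|\int_u^t H \dd \mu - H_u \cdot \mu_{u,t} - H'_u A^\mu_{u,t}\bigg| \lesssim \|R^H\|_{r,[u,t]} \|\mu\|_{p,[u,t]} + \|H'\|_{q,[u,t]} \|A^\mu\|_{\frac p2,[u,t]}.
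\end{equation}
Products, smooth functions and integrals of controlled paths are controlled, with norms bounded in terms of those of the ingredients. If $z = \int_0^\cdot H \dd \mu + \Gamma$, with $\Gamma$ continuous and of finite variation, then It\^o's formula holds for smooth functions of $z$, with $\d [z] = H^\top \d [\mu] H$.

An $\R^d$-valued controlled path $H$ defines the admissible portfolio $\pi^H = \mu (H + (1 - \mu \cdot H)\1)$, and every controlled portfolio $\pi$ is of this form with $H = \pi/\mu$. By \cite[Proposition~3.9]{Allan2023}, the logarithm of its wealth relative to the market is
\begin{equation*}
  G_T(H) := \int_0^T H \dd \mu - \frac12 \langle H,H \rangle_T, \qquad \text{where} \quad \langle H,Y \rangle_T := \int_0^T H^\top \d [\mu] \, Y.
\end{equation*}
We will often use the expansion
\begin{equation}\label{eq:expansion}
  G_T(H + Y) = G_T(H) + I^H_T(Y) - \frac12 \langle Y,Y \rangle_T, \qquad I^H_T(Y) := \int_0^T Y \dd \mu - \langle Y,H \rangle_T.
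\end{equation}

\begin{definition}
  A \emph{strategy} assigns to each market path a controlled path $H$, in such a way that $H_t$ is a measurable function of the restriction of $(\mu,A^\mu)$ to $[0,t]$.
\end{definition}

Almost every sample path of a positive continuous semimartingale satisfying ``no unbounded profit with bounded risk'' (NUPBR) is a price path, and the rough integral of a strategy is then its It\^o integral; see \cite[Remarks~2.8 and~5.3]{Allan2023}.

\subsection{Benchmarks and minimax regret}

The functionally controlled portfolios and the portfolio maps are indexed by
\begin{equation*}
  \cF^{s,K} := \{F \in C^s(\simplex;\R^d) : \|F\|_{C^s} \leq K\}, \quad
  \cM^{s,K} := \{f \in C^s(\simplex;\Delta^d) : \|f - \bar e\|_{C^s} \leq K\},
\end{equation*}
respectively. For $s > s_0$, the best retrospectively chosen wealths are given by
\begin{equation*}
  \log V^{\ast,s,K}_T := \sup_{F \in \cF^{s,K}} G_T(F(\mu)), \qquad \log \overline V^{s,K}_T := \sup_{f \in \cM^{s,K}} G_T(f(\mu)/\mu).
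\end{equation*}
To treat both at once, we consider $f(\mu)/\mu^\iota$ for $\iota \in \{0,1\}$, with the clocks
\begin{equation*}
  v^\iota_T := \sum_{i=1}^d \int_0^T (\mu^i_t)^{-2\iota} \dd [\mu]^{ii}_t.
\end{equation*}
Thus $v^0_T = \tr[\mu]_T \leq \tr[\log\mu]_T = v^1_T$. With $|H|_\iota := \sup_t |\mu_t^\iota H_t|$, we have
\begin{equation}\label{eq:bracket bound}
  |\langle H,Y \rangle_T| \leq |H|_\iota \, |Y|_\iota \, v^\iota_T.
\end{equation}
The two minimax regrets are
\begin{equation*}
  \fR(s,K) := \inf_H \sup_{\mu,T} \big(\log V^{\ast,s,K}_T - G_T(H)\big), \quad
  \overline\fR(s,K;v) := \inf_H \sup_{\mu,T :\, v^1_T \leq v} \big(\log \overline V^{s,K}_T - G_T(H)\big),
\end{equation*}
where $H$ ranges over all strategies and $\mu$ over all market paths. Finally, for $s > 1$ there is a $\vartheta < 1$ such that
\begin{equation}\label{eq:rate bounds}
  v^{n/(n+2s)} \lesssim \rho_{n,s}(v) \lesssim v^\vartheta, \qquad v \geq 2.
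\end{equation}
For $2s < n$, the first inequality amounts to $(s+1)(n-2s) \geq 0$.

\section{Construction of the universal portfolio}\label{sec:construction}

In this section we define a countable family of strategies and form their mixture. Each of them is a functionally controlled portfolio plus a hedge against all the nearby ones.

\subsection{Wavelet expansions}

For each integer $N \geq 3$, fix a compactly supported orthonormal wavelet system on $\R^n$ of class $C^N$ with $N$ vanishing moments. For $j \geq 0$, let $(\psi_\lambda)_{\lambda \in \Lambda_j}$ be those vector fields $\psi(2^j \cdot - k) e_i$ whose support meets the simplex. Here $k \in \mathbb{Z}^n$, $1 \leq i \leq d$, and $\psi$ runs through the mother wavelets and, if $j = 0$, the scaling function. Then $\#\Lambda_j \lesssim 2^{jn}$ and $\|\D^l \psi_\lambda\|_\infty \lesssim 2^{jl}$ for $l \leq 2$, and a ball of radius $2^{-j}$ meets a bounded number of the supports at level $j$.

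Let $1 < s < N$. Every $f \in C^s(\simplex;\R^d)$ has an expansion $f = \sum_j \sum_{\lambda \in \Lambda_j} f_\lambda \psi_\lambda$, convergent in $C^1$, such that
\begin{equation}\label{eq:coefficients}
  |f_\lambda| \leq C_1 2^{-js} \|f\|_{C^s} \quad (\lambda \in \Lambda_j), \qquad \text{and} \qquad \sum_\lambda f_\lambda^2 \leq C_1 \|f\|_{C^s}^2 \quad \text{if } s = \frac n2 \in \N,
\end{equation}
with $C_1 = C_1(s,N) \geq 1$. This follows by extending $f$ to a compactly supported function on $\R^n$ \cite[Chapter~VI]{Stein1970}, which lies in the Sobolev space $H^s$ when $s$ is an integer, and applying the wavelet characterizations of H\"older and Sobolev spaces \cite{Meyer1992}.

\subsection{Hedging a single scale}

Fix $\iota$ and $N$, and set $\Psi_\lambda(x) := \psi_\lambda(x)/x^\iota$. Let $\xi$ be a controlled path with $|\xi|_\iota \leq D$, where $D \geq 1$. With $\phi(y) := \sqrt{1+y^2} - 1$, we define for $j \geq 0$ and $h \geq 2^{-j}$
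\begin{equation*}
  z^\lambda_t := I^\xi_t(\Psi_\lambda(\mu)), \qquad Y^{j,h} := \sum_{\lambda \in \Lambda_j} \phi'(z^\lambda/h) \Psi_\lambda(\mu).
\end{equation*}
The position $Y^{j,h}$ will earn almost $\sum_\lambda |z^\lambda_T|$, but it incurs a small loss for each $\lambda$ which is \emph{visited}, meaning that the support of $\psi_\lambda$ meets $\mu([0,T])$. The quadratic variation does not bound the number of visited indices, so we need a second position to pay for them.

The Skorokhod map on $[-1,1]$ (see \cite{Kruk2007}), applied to each component, gives a unique and non-anticipative decomposition into continuous paths
\begin{equation}\label{eq:Skorokhod}
  2^j(\mu - \mu_0) = Z^j + \Gamma^j, \qquad |Z^{j,i}| \leq 1, \qquad \d \Gamma^{j,i} = Z^{j,i} \dd |\Gamma^{j,i}|, \qquad \Gamma^j_0 = 0,
\end{equation}
where the total variation $|\Gamma^{j,i}|$ is finite and grows only when $|Z^{j,i}| = 1$. The path $2^j(\mu - \mu_0)$ stays within distance $\sqrt d$ of a curve of length at most $\ell_j := \sum_i |\Gamma^{j,i}|_T$. Hence, at most $C_0(1 + \ell_j)$ indices in $\Lambda_j$ are visited, for a constant $C_0 = C_0(N)$. We set
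\begin{equation*}
  O^{j,h} := Y^{j,h} \quad \text{if } h > 2^{-j}, \qquad\qquad O^{j,h} := Y^{j,h} + C_0 Z^j \quad \text{if } h = 2^{-j}.
\end{equation*}
These paths are controlled by Lemma~\ref{lem:controlled}, and $|O^{j,h}|_\iota \lesssim 1$.

\begin{lemma}\label{lem:hedge}
  Let $b > 0$, and let $|\theta_\lambda| \leq b$ for $\lambda \in \Lambda_j$. Then, for every market path and every $T$,
  \begin{equation*}
    \sum_{\lambda \in \Lambda_j} \theta_\lambda z^\lambda_T - b \, I^\xi_T(O^{j,h}) \leq
    \begin{cases}
      C \dfrac bh v^\iota_T + \dfrac hb \displaystyle\sum_{\lambda \in \Lambda_j} \theta_\lambda^2 & \text{if } h > 2^{-j},\\[4mm]
      C D b \, 2^j (1 + v^\iota_T) & \text{if } h = 2^{-j},
    \end{cases}
  \end{equation*}
  where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
  We have $\phi'' \leq 1$, and $\sum_{\lambda \in \Lambda_j} [z^\lambda]_T \lesssim v^\iota_T$ because the supports have bounded overlap. It\^o's formula therefore gives
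  \begin{equation*}
    \sum_{\lambda \in \Lambda_j} h \phi(z^\lambda_T/h) \leq I^\xi_T(Y^{j,h}) + C v^\iota_T/h.
  \end{equation*}
  For $|\tau| \leq 1$, the Cauchy--Schwarz inequality yields $\tau y + \sqrt{1 - \tau^2} \leq \sqrt{1 + y^2}$, and so $\tau y \leq \phi(y) + \tau^2$. We apply this with $\tau = \theta_\lambda/b$ and $y = z^\lambda_T/h$. Since $z^\lambda_T = 0$ unless $\lambda$ is visited, we obtain
  \begin{equation*}
    \sum_{\lambda \in \Lambda_j} \theta_\lambda z^\lambda_T \leq b \, I^\xi_T(Y^{j,h}) + C \frac bh v^\iota_T + \frac hb \sum_{\lambda \text{ visited}} \theta_\lambda^2.
  \end{equation*}
  This settles the first case. If $h = 2^{-j}$, the last term is at most $b C_0 2^{-j} (1 + \ell_j)$. By It\^o's formula and \eqref{eq:Skorokhod},
  \begin{equation*}
    0 \leq \frac12 |Z^j_T|^2 = 2^j \int_0^T Z^j \dd \mu - \ell_j + \frac{4^j}{2} v^0_T.
  \end{equation*}
  With \eqref{eq:bracket bound}, this gives $2^{-j} \ell_j \leq I^\xi_T(Z^j) + (\sqrt d D + 2^{j-1}) v^\iota_T$, and the second case follows.
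\end{proof}

\subsection{The mixture}

Let $\epsilon_j := 2^{-js_0} (1+j)^{-2}$. Fix $\iota$, $N$ and an integer $B \geq 1$. A \emph{code} $a$ is a finite list of integers, consisting of $0 \leq J \leq L$, of $\beta_j, \gamma_j$ for $0 \leq j \leq L$, and of $m_\lambda$ for $\lambda \in \Lambda_j$ with $j < J$. It determines
\begin{equation*}
  (b_j,h_j) := \begin{cases} (2^{\beta_j},2^{\gamma_j}) & \text{if } j \leq L,\\ (B\epsilon_j,2^{-j}) & \text{if } j > L, \end{cases}
  \qquad
  \xi_\lambda := \begin{cases} m_\lambda b_j & \text{if } \lambda \in \Lambda_j, \ j < J,\\ 0 & \text{otherwise}. \end{cases}
\end{equation*}
Let $\mathcal{A}(\iota,N,B)$ be the set of codes for which $h_j \geq 2^{-j}$, $b_j \leq B\epsilon_j$ and $|\xi_\lambda| \leq B\epsilon_j$ for all $j$ and $\lambda \in \Lambda_j$. For such a code we define the strategy
\begin{equation*}
  H^a := \xi + \sum_{j \geq 0} b_j O^{j,h_j}, \qquad \xi := \sum_\lambda \xi_\lambda \Psi_\lambda(\mu),
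\end{equation*}
where the hedges are formed with this $\xi$. Note that $|\xi|_\iota \lesssim B$. We write $V^a := \exp G(H^a)$, and let $w(a)$ be the product of $\frac13 (1 + |m|)^{-2}$ over all entries $m$ of the list. Since $\sum_{m \in \mathbb{Z}} (1 + |m|)^{-2} < 3$, and $J, L$ determine the length of the list, we have $\sum_{a \in \mathcal{A}(\iota,N,B)} w(a) \leq 1$.

Enumerate the sets $\mathcal{A}(\iota,N,B)$, regarded as disjoint, as $\mathcal{A}_1, \mathcal{A}_2, \dots$, and put
\begin{equation}\label{eq:size}
  \cN_T := \|\mu\|_{p,[0,T]} + \|A^\mu\|_{\frac p2,[0,T]} + v^0_T + \max_i \sup_{t \leq T} 1/\mu^i_t.
\end{equation}
By Lemma~\ref{lem:controlled} and $\sum_j \epsilon_j 2^{js_0} < \infty$, the series defining $H^a$ converges in $\cV_T$, with a bound which is uniform over $a \in \mathcal{A}_k$. Consequently, there are deterministic nondecreasing functions $\Phi_k \geq 1$ such that
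\begin{equation}\label{eq:Phi}
  \|V^a\|_{\cV_T} + \|V^a H^a\|_{\cV_T} \leq \Phi_k(\cN_T) \qquad \text{for all } a \in \mathcal{A}_k.
\end{equation}

\begin{lemma}\label{lem:mixture}
  Let $\nu$ be a probability measure on $\bigcup_k \mathcal{A}_k$ with $\sum_k \nu(\mathcal{A}_k) \Phi_k(k) < \infty$. Then
  \begin{equation*}
    \pi^\nu := \frac{\sum_a \nu(a) V^a \pi^{H^a}}{\sum_a \nu(a) V^a}
  \end{equation*}
  is the portfolio of a strategy, and its relative wealth is $\sum_a \nu(a) V^a$.
\end{lemma}

\begin{proof}
  We follow \cite[Lemma~4.8]{Allan2023}. As $\Phi_k(\cN_T) \leq \Phi_k(k)$ for all but finitely many $k$, the series $V := \sum_a \nu(a) V^a$ and $\sum_a \nu(a) V^a H^a$ converge in $\cV_T$ by \eqref{eq:Phi}. Since $V > 0$, the path $H := V^{-1} \sum_a \nu(a) V^a H^a$ is controlled. It is non-anticipative, and $\pi^H = \pi^\nu$. Summing the identities $V^a = 1 + \int_0^\cdot V^a H^a \dd \mu$ with the help of \eqref{eq:rough estimate}, we find $V = 1 + \int_0^\cdot V H \dd \mu$. It\^o's formula now gives $\log V = G(H)$.
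\end{proof}

\begin{definition}
  The \emph{universal portfolio} is $\pi^\nu$, where $\nu(a)$ is proportional to $2^{-k} w(a)/\Phi_k(k)$ for $a \in \mathcal{A}_k$. Its relative wealth is denoted by $\Vu$.
\end{definition}

\section{The regret of the universal portfolio}\label{sec:upper}

In this section we first bound the regret by a sublinear function of the quadratic variation. For functionally controlled portfolios we then remove the dependence on the path altogether.

\subsection{A bound in terms of the quadratic variation}

\begin{proposition}\label{prop:code}
  Let $\iota \in \{0,1\}$, $s > s_0$ and $K \geq 1$. There are $N$ and $B$ such that, for every market path, every $T$ and every $f \in \cF^{s,K}$, some code $a \in \mathcal{A}(\iota,N,B)$ satisfies
  \begin{equation*}
    G_T(f(\mu)/\mu^\iota) - G_T(H^a) + \log \frac{1}{w(a)} \leq C K^2 \rho_{n,s}(2 + v^\iota_T),
  \end{equation*}
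  where $C$ depends only on $s$.
\end{proposition}

\begin{proof}
  \textit{Step~1: Choice of the code.} Let $N = \lceil s \rceil + 1$. Since $s > s_0$, we can choose $B \lesssim K$ with $2 C_1 K 2^{-js} \leq B\epsilon_j$ for all $j$. Write $v := 2 + v^\iota_T$, and let $\lceil x \rceil_2$ be the smallest number $2^k \geq x$ with $k \in \mathbb{Z}$. We take
  \begin{equation*}
    J = \Big\lceil \frac{\log_2 v}{n + 2s} \Big\rceil, \qquad L = \Big\lceil \frac{\log_2 v}{s_0 - 1} \Big\rceil, \qquad
    b_j = \begin{cases} \lceil C_1 K 2^{-Js} 2^{j-J} \rceil_2 & \text{if } j < J,\\ \lceil C_1 K 2^{-js} \rceil_2 & \text{if } J \leq j \leq L, \end{cases}
  \end{equation*}
  and let $m_\lambda$ be $f_\lambda/b_j$ rounded towards zero. For $j \leq L$ we take $h_j = \max\{2^{-j},\lceil \tilde h_j \rceil_2\}$, where
  \begin{equation*}
    \tilde h_j = b_j \sqrt{vL} \quad \text{if } s = n/2 \in \N, \qquad\qquad \tilde h_j = \sqrt{v 2^{-jn}} \quad \text{otherwise}.
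  \end{equation*}
  By \eqref{eq:coefficients}, this code belongs to $\mathcal{A}(\iota,N,B)$, and $\theta_\lambda := f_\lambda - \xi_\lambda$ satisfies $|\theta_\lambda| \leq \min\{b_j,|f_\lambda|\}$ for all $j$ and $\lambda \in \Lambda_j$. Moreover, $|\beta_j|, |\gamma_j| \lesssim L + \log K$ and $|m_\lambda| \leq 2^{(J-j)(s+1)}$. Hence,
  \begin{equation*}
    \log \frac{1}{w(a)} \lesssim K L^2 + \sum_{j < J} 2^{jn} (J - j) \lesssim K v^{n/(n+2s)}.
  \end{equation*}

  \textit{Step~2: Reduction to single scales.} By Lemma~\ref{lem:controlled}, the series $f(\mu)/\mu^\iota - \xi = \sum_\lambda \theta_\lambda \Psi_\lambda(\mu)$ converges in $\cV_T$ when summed level by level. Put $O := H^a - \xi$. Expanding both logarithmic wealths around $\xi$ by \eqref{eq:expansion}, we get
  \begin{equation*}
    G_T(f(\mu)/\mu^\iota) - G_T(H^a) \leq \frac12 \langle O,O \rangle_T + \sum_{j \geq 0} E_j, \qquad E_j := \sum_{\lambda \in \Lambda_j} \theta_\lambda z^\lambda_T - b_j I^\xi_T(O^{j,h_j}).
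  \end{equation*}
  By \eqref{eq:bracket bound}, we have $\langle O,O \rangle_T \lesssim (\sum_j b_j)^2 v \lesssim K^2 v^{n/(n+2s)}$. By Lemma~\ref{lem:hedge} with $D \lesssim K$, we have $\sum_{j > L} E_j \lesssim K^2 v 2^{-L(s_0-1)} \leq K^2$. In view of \eqref{eq:rate bounds}, it remains to bound $\sum_{j \leq L} E_j$.

  \textit{Step~3: The case $s = n/2 \in \N$.} If $h_j > 2^{-j}$, Lemma~\ref{lem:hedge} gives $E_j \lesssim \sqrt{v/L} + \sqrt{vL} \sum_{\lambda \in \Lambda_j} f_\lambda^2$. If $h_j = 2^{-j}$, then $b_j 2^j \leq (vL)^{-1/2}$, and it gives $E_j \lesssim K \sqrt{v/L}$. By \eqref{eq:coefficients}, the sum over $j \leq L$ is $\lesssim K^2 \sqrt{vL}$, as required.

  \textit{Step~4: The other cases.} Here $h_j > 2^{-j}$ exactly when $\sqrt{v 2^{jn}} < v 2^j$. Since $\sum_{\lambda \in \Lambda_j} \theta_\lambda^2 \lesssim 2^{jn} b_j^2$, Lemma~\ref{lem:hedge} gives $E_j \lesssim K b_j \min\{\sqrt{v 2^{jn}}, v 2^j\}$. The levels $j < J$ contribute at most a multiple of $K^2 \sqrt v \, 2^{J(n/2-s)} \asymp K^2 v^{n/(n+2s)}$. The remaining levels contribute at most a multiple of
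  \begin{equation*}
    K^2 \sum_{j=J}^L \min\big\{\sqrt v \, 2^{j(n/2-s)}, \, v \, 2^{-j(s-1)}\big\}.
  \end{equation*}
  If $2s > n$, the first expression decreases geometrically, and the sum is $\lesssim v^{n/(n+2s)}$. If $2s = n$, the sum is at most $L \sqrt v$. If $2s < n$, the terms decrease geometrically on both sides of the point $2^j = v^{1/(n-2)}$, so the sum is $\lesssim v^{1 - (s-1)/(n-2)}$. In each case it is $\lesssim \rho_{n,s}(v)$.
\end{proof}

\begin{theorem}\label{thm:sublinear}
  For all $s > s_0$ and $K > 0$ there is a constant $C$ such that, for $\iota \in \{0,1\}$, every market path and every $T \geq 0$,
  \begin{equation*}
    \sup_{f \in \cF^{s,K}} G_T(f(\mu)/\mu^\iota) - \log \Vu_T \leq C \rho_{n,s}(2 + v^\iota_T).
  \end{equation*}
\end{theorem}

\begin{proof}
  We may assume that $K \geq 1$. By Lemma~\ref{lem:mixture}, we have $\Vu_T \geq 2^{-k} \Phi_k(k)^{-1} w(a) V^a_T$ for all $a \in \mathcal{A}_k$. Now apply Proposition~\ref{prop:code}, in which $k$ depends only on $\iota$, $s$ and $K$.
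\end{proof}

\subsection{Bounded regret against functionally controlled portfolios}

Because the simplex is bounded, every bounded position can be improved at a rate proportional to the quadratic variation.

\begin{lemma}\label{lem:improve}
  Let $s > 1$ and $K \geq 1$. There are a smooth $P \in \cF^{s,1}$ and a number $\delta$ with $\exp(-C K^{n \wedge 2}) \leq \delta \leq 1$, where $C = C(s)$, such that
  \begin{equation*}
    G_T(H + P(\mu)) \geq G_T(H) + \delta v^0_T - 1
  \end{equation*}
  for every market path, every $T$, and every controlled path $H$ with $|H|_0 \leq K$.
\end{lemma}

\begin{proof}
  We first find a smooth function $U \geq 1$ on the simplex with
  \begin{equation}\label{eq:convexity}
    \tfrac12 \D^2 U(x)(y,y) + (\nabla U(x) \cdot y)(h \cdot y) \geq |y|^2 \qquad \text{for } x \in \simplex, \ |h| \leq K, \ y \perp \1.
  \end{equation}
  If $d \geq 3$, take $U(x) = \exp(M|x|^2)$ with $M = 1 + K^2/2$. The left-hand side equals
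  \begin{equation*}
    U(x) \big(M|y|^2 + 2M^2 (x \cdot y)^2 + 2M (x \cdot y)(h \cdot y)\big) \geq U(x) \big(M|y|^2 - \tfrac12 (h \cdot y)^2\big) \geq |y|^2.
  \end{equation*}
  If $d = 2$, take $U(x) = \exp(Mx^1)$ with $M = 2 + 3K$. It suffices to consider $y = (1,-1)$, for which the left-hand side is at least $M(M/2 - \sqrt2 K) \geq 2$.

  In both cases $D := \|U\|_\infty + \|\nabla U\|_{C^s} \leq \exp(C K^{n \wedge 2})$. It\^o's formula and \eqref{eq:convexity} give
  \begin{equation*}
    I^H_T(-\nabla U(\mu)) = U(\mu_0) - U(\mu_T) + \frac12 \int_0^T \D^2 U(\mu) \dd [\mu] + \langle \nabla U(\mu),H \rangle_T \geq v^0_T - D.
  \end{equation*}
  Let $P := -D^{-2} \nabla U$. By \eqref{eq:expansion}, adding $P(\mu)$ increases $G_T$ by at least $D^{-2}(v^0_T - D) - \frac12 D^{-2} v^0_T$. We can thus take $\delta = D^{-2}/2$.
\end{proof}

\begin{theorem}\label{thm:bounded}
  For all $s > s_0$ and $K > 0$ there are constants $c, C > 0$ such that, for every market path and every $T \geq 0$,
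  \begin{equation*}
    \log \Vu_T \geq (1 + c) \log V^{\ast,s,K}_T + c \tr[\mu]_T - C.
  \end{equation*}
  In particular, $\log V^{\ast,s,K}_T - \log \Vu_T \leq C$, and this difference tends to $-\infty$ whenever $V^{\ast,s,K}_T$ or $\tr[\mu]_T$ tends to infinity.
\end{theorem}

\begin{proof}
  We may assume that $K \geq 1$. Take $P$ and $\delta$ from Lemma~\ref{lem:improve} for the bound $2K$, and let $c := \delta/(2 + K^2)$. For $F \in \cF^{s,K}$ we have
  \begin{equation*}
    G_T((1+c)F(\mu)) = (1+c) G_T(F(\mu)) - \frac{c(1+c)}{2} \langle F(\mu),F(\mu) \rangle_T \geq (1+c) G_T(F(\mu)) - c K^2 v^0_T.
  \end{equation*}
  Hence, $\tilde F := (1+c)F + P \in \cF^{s,2K+1}$ satisfies $G_T(\tilde F(\mu)) \geq (1+c) G_T(F(\mu)) + 2c v^0_T - 1$. By Theorem~\ref{thm:sublinear} and \eqref{eq:rate bounds}, we also have $\log \Vu_T \geq G_T(\tilde F(\mu)) - c v^0_T - C$. Taking the supremum over $F$ proves the inequality. The last assertion follows since $V^{\ast,s,K}_T \geq 1$.
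\end{proof}

\section{Optimality of the regret bounds}\label{sec:lower}

The minimax lower bounds in this section rest on one principle. We choose a random market whose log-optimal portfolio lies well inside the benchmark class. No strategy is likely to beat this portfolio by much, whereas with hindsight one can do so by fitting the noise.

\subsection{The gain from fitting the noise}

\begin{lemma}\label{lem:noise}
  Let $m \in \N$ and $s > 1$. Let $Y$ be a continuous stationary Markov process in $\R^m$, adapted to a filtration for which $W$ is a real Brownian motion. Suppose that, on some cube $Q_0$, the density of $Y_0$ is bounded above and away from zero, and the transition density satisfies $p_t(x,y) \lesssim 1 + t^{-m/2}$. Then there is a $c > 0$ such that, for all large $T$, with probability at least $c$ some $g \in C^\infty_c(\operatorname{int} Q_0)$ with $\|g\|_{C^s} \leq 1$ satisfies
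  \begin{equation}\label{eq:gain}
    \int_0^T g(Y_t) \dd W_t - \frac12 \int_0^T g(Y_t)^2 \dd t \geq c \rho_{m,s}(T).
  \end{equation}
  Here $g$ is a random element of a deterministic finite-dimensional space, on which the stochastic integral is defined by linearity.
\end{lemma}

Replacing $g$ by $\eta g$, where $\eta \in (0,1]$, preserves \eqref{eq:gain} with $\eta c$ in place of $c$.

\begin{proof}
  \textit{Step~1: Moment bounds.} We may assume that $Q_0 = [0,1]^m$. Let
  \begin{equation*}
    j_- := \Big\lceil \frac{\log_2 T}{m + 2s} \Big\rceil, \qquad j_+ := \Big\lfloor \frac{\log_2 T}{\max\{m-2,1\}} \Big\rfloor, \qquad M := j_+ - j_- + 1 \asymp \log T.
  \end{equation*}
  Let $\mathcal{D}_j$ be the set of dyadic subcubes of side $2^{-j}$. Fix a nonzero $\chi \in C^\infty_c((0,1)^m)$, and let $\chi_Q$ be its composition with the homothety mapping $Q$ onto $Q_0$. Let $\tau_Q$ be the time spent by $Y$ in $Q$ up to $T$, and put $\zeta_Q := (T|Q|)^{-1/2} \int_0^T \chi_Q(Y) \dd W$. For $Q \in \mathcal{D}_j$ with $j \leq j_+$, the Markov property gives
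  \begin{equation}\label{eq:occupation}
    \E[\tau_Q^2] \lesssim T|Q| \int_0^T \min\{1, |Q|(1 + t^{-m/2})\} \dd t \lesssim T|Q|^2 \big(2^{j \max\{m-2,1\}} + T\big) \lesssim (T|Q|)^2,
  \end{equation}
  where we split the integral at $t = 4^{-j}$ and $t = 1$. By stationarity, $\E[\zeta_Q^2] \asymp 1$. By \eqref{eq:occupation} and the Burkholder--Davis--Gundy (BDG) inequality, $\E[\zeta_Q^4] \lesssim 1$. H\"older's inequality then yields $\E|\zeta_Q| \gtrsim 1$.

  \textit{Step~2: All cases except $s = m/2 \in \N$.} Let $\mathcal{J}$ be $\{j_-\}$ if $2s > m$, $\{j_+\}$ if $2s < m$, and $\{j_-,\dots,j_+\}$ if $2s = m$. Then $\Xi := \sqrt T \sum_{j \in \mathcal{J}} 2^{j(m/2-s)} \asymp \rho_{m,s}(T)$. For $\eta > 0$, set
  \begin{equation*}
    g := \eta \sum_{j \in \mathcal{J}} 2^{-js} \sum_{Q \in \mathcal{D}_j} \operatorname{sgn}(\zeta_Q) \chi_Q.
  \end{equation*}
  We have $\|g\|_{C^s} \lesssim \eta$. This is clear for a single level. If $2s = m$ is odd, it follows from $\sum_j 2^{-j/2} \min\{1,2^j|x-y|\} \lesssim |x-y|^{1/2}$. With $j_0 := \min \mathcal{J} \geq j_-$, we also have
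  \begin{equation*}
    \int_0^T g(Y)^2 \dd t \lesssim \eta^2 T 4^{-j_0 s} \leq \eta^2 \sqrt T \, 2^{j_0(m/2-s)} \leq \eta^2 \Xi.
  \end{equation*}
  On the other hand, $\int_0^T g(Y) \dd W = \eta \sqrt T \sum_{j \in \mathcal{J}} 2^{j(m/2-s)} \sum_{Q \in \mathcal{D}_j} |Q| |\zeta_Q|$ has mean $\gtrsim \eta \Xi$ and $L^2$-norm $\lesssim \eta \Xi$. By the Paley--Zygmund inequality, it is $\gtrsim \eta \Xi$ with probability bounded away from zero. It remains to fix $\eta$ small enough.

  \textit{Step~3: The case $s = m/2 \in \N$.} Here we stop the sum over the levels before the $s$th derivative becomes too large, as in \cite{Ajtai1984}. For $j_- - 1 \leq j \leq j_+$, let
  \begin{equation*}
    \Sigma_j := \sum_{k=j_-}^j 2^{-ks} \sum_{Q \in \mathcal{D}_k} \zeta_Q \D^s \chi_Q.
  \end{equation*}
  Given $Q \in \mathcal{D}_j$ with $j_- \leq j \leq j_+$, denote its ancestors by $Q_k \in \mathcal{D}_k$, with $Q_j = Q$. For a constant $R$ to be chosen, call $Q$ \emph{good} if $\sup_{Q_k} |\Sigma_k| \leq R \sqrt M$ for all $j_- \leq k \leq j$.

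  Let $x$ be the centre of $Q$, and let $i < l \leq j$. Each component of $\Sigma_l(x) - \Sigma_i(x)$ equals $\int_0^T h(Y) \dd W$ for a deterministic function $h$ with $|h| \lesssim \sum_{i < k \leq l} (T|Q_k|)^{-1/2} \1_{Q_k}$. The coefficients grow geometrically, so $h^2 \lesssim \sum_{i < k \leq l} (T|Q_k|)^{-1} \1_{Q_k}$. The BDG and Minkowski inequalities and \eqref{eq:occupation} give
  \begin{equation*}
    \E|\Sigma_l(x) - \Sigma_i(x)|^4 \lesssim (l - i)^2.
  \end{equation*}
  Decomposing each partial sum into dyadic blocks of levels, we deduce that
  \begin{equation*}
    \Big\|\max_{l \leq j} |\Sigma_l(x)|\Big\|_{L^4} \lesssim \sum_{k \geq 0 :\, 2^k \leq M} (M 2^{-k} 4^k)^{1/4} \lesssim \sqrt M.
  \end{equation*}
  Furthermore, $\sup_{Q_l} |\Sigma_l - \Sigma_l(x)| \lesssim \sum_{k=j_-}^l 2^{k-l} |\zeta_{Q_k}| \lesssim \max_{j_- \leq k \leq j} |\zeta_{Q_k}|$, and this maximum has $L^4$-norm $\lesssim M^{1/4}$. Thus $\P(Q \text{ is not good}) \lesssim R^{-4}$. By Step~1 and the Cauchy--Schwarz inequality, we can fix $R$ such that $\E[\zeta_Q^2 \1_{\{Q \text{ good}\}}] \gtrsim 1$ for all $Q$. Now set
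  \begin{equation*}
    g := \frac{\eta}{\sqrt M} \sum_{j=j_-}^{j_+} 2^{-js} \sum_{Q \in \mathcal{D}_j \text{ good}} \zeta_Q \chi_Q.
  \end{equation*}
  The ancestors of level at least $j_-$ of a good cube are good, and so $\|\D^s g\|_\infty \leq \eta R$. As $g$ vanishes near the boundary of every cube in $\mathcal{D}_{j_-}$, it follows that $\|g\|_{C^s} \lesssim \eta$ and $\|g\|_\infty \lesssim \eta 2^{-j_- s}$. In particular, $\int_0^T g(Y)^2 \dd t \lesssim \eta^2 \sqrt T$. Since $2^{-js} = |Q|^{1/2}$ for $Q \in \mathcal{D}_j$, we have
  \begin{equation*}
    \int_0^T g(Y) \dd W = \eta \sqrt{T/M} \sum_{Q \text{ good}} |Q| \zeta_Q^2.
  \end{equation*}
  Both the mean and the $L^2$-norm of this variable are of order $\eta \sqrt{TM}$, and we conclude as in Step~2.
\end{proof}

\subsection{The minimax regret against portfolio maps}

\begin{theorem}\label{thm:maps}
  Let $d \geq 2$, $s > s_0$ and $K > 0$. Then
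  \begin{equation*}
    \overline\fR(s,K;v) \asymp \rho_{d-1,s}(v) \qquad \text{as } v \to \infty,
  \end{equation*}
  and the upper bound is attained by $\Vu$. The lower bound remains valid if the benchmark is restricted to the long-only maps in $\cM^{s,K}$.
\end{theorem}

\begin{proof}
  The upper bound is Theorem~\ref{thm:sublinear} with $\iota = 1$, as $\cM^{s,K} \subset \cF^{s,K+1}$.

  For the lower bound, let $f_0(x) := \bar e + \kappa(\bar e - x)$, with $\kappa > 0$ so small that $f_0$ has strictly positive components and belongs to $\cM^{s,K/2}$. Consider the market
  \begin{equation*}
    \d S^i_t = S^i_t \big(f_0^i(\mu_t) \dd t + \d W^i_t\big), \qquad i = 1,\dots,d,
  \end{equation*}
  with independent Brownian motions $W^i$. It satisfies (NUPBR), and $v^1_T = \sum_i \int_0^T |e_i - \mu_t|^2 \dd t \leq 2dT$. For every adapted portfolio $\pi$, It\^o's formula gives
  \begin{equation}\label{eq:numeraire}
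    G_T(\pi/\mu) - G_T(f_0(\mu)/\mu) = \sum_{i=1}^d \int_0^T (\pi^i - f_0^i(\mu)) \dd W^i - \frac12 \int_0^T |\pi - f_0(\mu)|^2 \dd t.
  \end{equation}
  The exponential of \eqref{eq:numeraire} is a positive local martingale. Hence, \eqref{eq:numeraire} exceeds a level $x$ with probability at most $e^{-x}$.

  The orthogonal projection $y$ of $(\log S^i)_i$ onto $\1^\perp$ is a Brownian motion with the smooth bounded drift $\kappa(\bar e - \mu) = -\kappa \nabla U(y)$, where $U(y) = \log \sum_i \exp(y^i)$ on $\1^\perp$. Since $U(y) \gtrsim |y|$, this diffusion has a stationary law with density proportional to $\exp(-2\kappa U)$, from which we start it. Its transition density is $\lesssim t^{-n/2}$ for $t \leq 1$ by the classical Gaussian upper bound \cite{Friedman1964}, and is thus bounded for $t \geq 1$ by the Chapman--Kolmogorov equation. The process $Y = (\mu^1,\dots,\mu^n)$ is a diffeomorphic image of $y$. So Lemma~\ref{lem:noise} applies to $Y$ and $W = (W^1 - W^2)/\sqrt2$, on any closed cube inside the open simplex.

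  Let $T = v/(2d)$, and let $g$ and $c$ be given by the lemma. For a small fixed $\eta > 0$, the map $f = f_0 + \eta g (e_1 - e_2)/\sqrt2$ is long-only and lies in $\cM^{s,K}$. By \eqref{eq:numeraire}, which extends to the random function $f$ by linearity of the integrals, with probability at least $c$ we have
  \begin{equation*}
    \log \overline V^{s,K}_T - G_T(f_0(\mu)/\mu) \geq \eta c \rho_{n,s}(T).
  \end{equation*}
  For any strategy $H$, we have $G_T(H) - G_T(f_0(\mu)/\mu) \leq \log(2/c)$ with probability at least $1 - c/2$. Thus, on some market path with $v^1_T \leq v$, the regret of $H$ is at least $\eta c \rho_{n,s}(T) - \log(2/c)$.
\end{proof}

\subsection{The minimax regret against functionally controlled portfolios}

The constant in Theorem~\ref{thm:bounded} is necessarily large when $K$ is large.

\begin{theorem}\label{thm:radius}
  Let $s > s_0$. Then $\fR(s,K)$ is finite for every $K$ and, as $K \to \infty$,
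  \begin{equation*}
    \log \fR(s,K) \asymp \begin{cases} K & \text{if } d = 2,\\ K^2 & \text{if } d \geq 3. \end{cases}
  \end{equation*}
\end{theorem}

\begin{proof}
  \textit{Step~1: The upper bound.} Let $K \geq 1$. Apply Lemma~\ref{lem:mixture} with $\nu$ proportional to $w$ on the single set of codes given by Proposition~\ref{prop:code} for $\iota = 0$ and the radius $K+1$. Comparing $F$ with $F + P$ by Lemma~\ref{lem:improve}, and using \eqref{eq:rate bounds}, we obtain
  \begin{equation*}
    \fR(s,K) \leq 1 + \sup_{v \geq 0} \big(C K^2 (2+v)^\vartheta - \delta v\big) \leq \exp(C' K^{n \wedge 2}).
  \end{equation*}

  \textit{Step~2: A long-lived market.} Let $\d Y = -Y \dd t + \d W$ be a stationary Ornstein--Uhlenbeck process. For $\epsilon \in (0,1)$, put $u := \epsilon Y$ and $\tau := \inf\{t : |u_t| \geq 1\}$. We construct market weights which are stopped at $\tau$ (and equal to $\bar e$ if $\tau = 0$), and which before $\tau$ satisfy
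  \begin{equation}\label{eq:long lived}
    \d \mu = \sigma(\mu) \big(\d W + k(u) \dd t\big),
  \end{equation}
  together with a vector field $X$ such that $\sigma \cdot X = 1$.

  If $d = 2$, take $\mu = \bar e + \frac u4 (1,-1)$, $\sigma = \frac\epsilon4 (1,-1)$, $k(u) = -u/\epsilon$ and $X = \frac2\epsilon (1,-1)$.

  If $d \geq 3$, identify a plane in $\1^\perp$ with $\mathbb{C}$, and let $\mu = \bar e + \zeta$ with $\zeta = r_0 \exp(u + \mathrm{i}\varphi)$. Here $r_0$ is so small that the annulus $\{|u| \leq 1\}$ lies in $\Delta^d_+$, and
  \begin{equation*}
    k(u) = -\frac1\epsilon \Big(u + \frac{1 - \epsilon^2}{2}\Big), \qquad \d \varphi = \d W + (k(u) - \epsilon) \dd t, \qquad \varphi_0 = 0.
  \end{equation*}
  It\^o's formula gives \eqref{eq:long lived} with $\sigma = (\epsilon + \mathrm{i})\zeta$, and we take $X = \mathrm{i}\zeta/|\zeta|^2$. We extend the functions $u$ and $X$ of the position smoothly from the annulus to the simplex, independently of $\epsilon$.

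  In both cases, let $F_0 := k(u) X$. The drift of $\mu$ is $\sigma \sigma^\top F_0$, so the market $S = \mu$ satisfies (NUPBR). For every strategy $H$, with $\gamma := \sigma(\mu) \cdot (H - F_0(\mu))$, we have
  \begin{equation}\label{eq:numeraire two}
    G_T(H) - G_T(F_0(\mu)) = \int_0^{T \wedge \tau} \gamma \dd W - \frac12 \int_0^{T \wedge \tau} \gamma^2 \dd t.
  \end{equation}

  \textit{Step~3: The lower bound.} If $\|g\|_{C^s} \leq 1$, then $F := F_0 + \epsilon^s g(u/\epsilon) X$ has $C^s$-norm at most $C_2 \epsilon^{-2}$ for $d = 2$, and at most $C_2 \epsilon^{-1}$ for $d \geq 3$. Choose $\epsilon$ such that this bound equals $K$, so that $\epsilon^{-2} \asymp K^{n \wedge 2}$. The supremum of $|Y|$ over a unit interval has a Gaussian tail. Hence, there is a $c_1 > 0$ such that, with $T := \exp(c_1 \epsilon^{-2})$, we have $\P(\tau \leq T) \to 0$ as $\epsilon \to 0$. We apply Lemma~\ref{lem:noise} with $m = 1$ to $Y$, and use \eqref{eq:numeraire two} in the same way as \eqref{eq:numeraire}. For large $K$ this gives
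  \begin{equation*}
    \fR(s,K) \geq c \, \epsilon^s \, T^{1/(1+2s)} - \log(2/c) \geq \exp(c' K^{n \wedge 2}). \qedhere
  \end{equation*}
\end{proof}

\subsection{The need for hedging and for smoothness}

For a probability measure $m$ on a ball $\cF^{s,K}$, let $V^m_T := \int \exp G_T(F(\mu)) \, m(\d F)$. This is the wealth of the universal portfolio of \cite[Theorem~4.12]{Allan2023}.

\begin{proposition}\label{prop:necessity}
  Let $d \geq 3$ and $K > 0$.
  \begin{enumerate}[(i)]
    \item Let $s > s_0$, and let $m$ be a probability measure on $\cF^{s,K'}$ for any $K' > 0$. Then $\log V^{\ast,s,K}_1 - \log V^m_1$ is not bounded above on the market paths with $[\mu] = 0$.
    \item Let $0 < s < p-1$. There is a market path on which the supremum of $G_1(F(\mu))$ over the smooth $F \in \cF^{s,K}$ is infinite.
  \end{enumerate}
\end{proposition}

\begin{proof}
  Let $\gamma$ be the oriented unit circle in a plane in $\1^\perp$, and let $e$ be a unit vector in this plane. For $x \in \Delta^d_+$, small $\delta > 0$ and $k \in \N$, put
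  \begin{equation*}
    \ell_{x,\delta}(F) := \sum_{i=0}^k (-1)^i \binom ki \oint_{x + \delta(\gamma + 5ie)} F.
  \end{equation*}
  Joining the circles by segments which are traversed in both directions, we can realize any integer combination of such functionals as the integral along a closed piecewise smooth path. Let $\chi$ be a smooth vector field supported in the ball of radius $2$, with $\oint_\gamma \chi = 1$. Then $F_{x,\delta} := c \delta^s \chi((\cdot - x)/\delta)$ satisfies $\ell_{x,\delta}(F_{x,\delta}) = c \delta^{s+1}$. For a small $c = c(s,K)$, every signed sum of such fields with the same $\delta$ and with centres at least $5\delta$ apart lies in $\cF^{s,K}$.

  (i) Take $k = \lceil s \rceil$. Since $\ell_{x,\delta}$ involves a difference of order $k$, we have $|\ell_{x,\delta}(F)| \leq C \delta^{s+1}$ on $\cF^{s,K'}$. Fix distinct points $x_1,\dots,x_N$, and then a small $\delta$ for which $M := N^{-1/2} \delta^{-s-1}$ is an integer. For each choice of signs $\sigma_l$, there is a piecewise smooth market path with $G_1(F(\mu)) = M \sum_l \sigma_l \ell_{x_l,\delta}(F)$. On each of these paths, $\log V^{\ast,s,K}_1 \geq c \sqrt N$. The average of $V^m_1$ over all signs is
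  \begin{equation*}
    \int \prod_{l=1}^N \cosh\big(M \ell_{x_l,\delta}(F)\big) \, m(\d F) \leq \exp(C^2/2).
  \end{equation*}
  So the regret is at least $c \sqrt N - C^2/2$ on one of the paths, and $N$ is arbitrary.

  (ii) Take $k = 1$, $s + 1 < p' < p$, $\delta_l = 4^{-l}$ and $x_l = \bar e + 10 \delta_l e$. Realize $\ell_{x_l,\delta_l}$ by a loop based at $\bar e$ of length $\lesssim \delta_l$. For each large $l$, let $S = \mu$ traverse this loop $M_l := \lceil \delta_l^{-p'} \rceil$ times during $[1 - 2^{-l}, 1 - 2^{-l-1}]$, and let $S = \bar e$ at all other times.

  We check Property (RIE). Each loop encloses zero signed area, so its iterated integrals of order one and two vanish. Therefore $|S_{u,t}|^p + |\int_u^t S_{u,\cdot} \otimes \d S|^{p/2} \lesssim c_1(u,t)$, where $c_1(u,t)$ is the sum over all traversals of the $p$th power of the length covered during $[u,t]$. This function is superadditive, and finite since $\sum_l M_l \delta_l^p < \infty$. Let the $l$th partition have $[1 - 2^{-l},1]$ as one of its intervals and mesh at most $2^{-l}$, and let it be so fine that the squared lengths of the other pieces of the path sum to at most $2^{-l}$. Let $c_2(u,t) \leq 1$ be the sum of these squared lengths over all $l \geq 1$ and all such pieces within $[u,t]$. The Riemann sums then converge uniformly, and their errors between partition points are at most $c_2$. Thus (RIE) holds with a multiple of $c_1 + c_2$, and $[\mu] = 0$.

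  The support of $F_{x_l,\delta_l}$ meets only one of the circles. Hence, $G_1(F_{x_l,\delta_l}(\mu)) = c M_l \delta_l^{s+1} \to \infty$.
\end{proof}

\section{Universal portfolios in probabilistic models}\label{sec:stochastic}

In this section $\mu$ is a continuous semimartingale in $\Delta^d_+$ satisfying the structure condition, which is equivalent to (NUPBR). That is, $\mu - \int_0^\cdot \d [\mu] \lambda$ is a local martingale for a predictable process $\lambda$ with $\langle \lambda,\lambda \rangle_T < \infty$ for all $T$. The log-optimal wealth is $\widehat V = \exp G(\lambda)$, understood in the sense of It\^o.

\begin{theorem}\label{thm:stochastic}
  Let $s > s_0$ and $K > 0$. The following statements hold almost surely, where $O(1)$ denotes a finite random bound which does not depend on $T$.
  \begin{enumerate}[(i)]
    \item With $c$ as in Theorem~\ref{thm:bounded}, we have $(1+c) \log V^{\ast,s,K}_T \leq \log \widehat V_T + O(1)$.
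    \item If $m$ has full support in $\cF^{s,K}$ for the uniform topology, then, for every $\epsilon > 0$,
    \begin{equation*}
      \log V^{\ast,s,K}_T - \log V^m_T \leq \epsilon \log^+ \widehat V_T + O(1).
    \end{equation*}
    In particular, this regret is $o(T)$ whenever $\log \widehat V_T = O(T)$.
    \item Suppose that $\mu$ is stationary and ergodic with marginal law $\varrho$, that $\d [\mu]_t = \Sigma(\mu_t) \dd t$ with $\Sigma$ bounded, and that $\lambda_t = \lambda(\mu_t)$ with $\widehat L := \frac12 \int \lambda^\top \Sigma \lambda \dd \varrho < \infty$. Then
    \begin{equation*}
      \lim_{T \to \infty} \frac1T \log \Vu_T = \lim_{T \to \infty} \frac1T \log \widehat V_T = \widehat L.
    \end{equation*}
  \end{enumerate}
\end{theorem}

\begin{proof}
  The ratio $\Vu/\widehat V$ is a positive local martingale, and hence has bounded paths. Together with Theorem~\ref{thm:bounded}, this proves (i).

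  For (ii), fix $\sigma \in (s_0,s)$. For $F, \tilde F \in \cF^{s,K}$, Theorem~\ref{thm:bounded} for the ball $\cF^{\sigma,1}$ gives
  \begin{equation*}
    |G_T(F(\mu)) - G_T(\tilde F(\mu))| \leq \|F - \tilde F\|_{C^\sigma} \big(\log V^{\ast,\sigma,1}_T + (K + \tfrac12) v^0_T\big) \leq C \|F - \tilde F\|_{C^\sigma} (1 + \log^+ \Vu_T).
  \end{equation*}
  We now argue as in \cite[Theorem~4.9]{Allan2023}. The set $\cF^{s,K}$ is compact in $C^\sigma$, so on it the $C^\sigma$-topology is the uniform one, and all $C^\sigma$-balls of radius $\eta$ have $m$-measure at least some $\delta_\eta > 0$. Integrating over the ball around a maximizer bounds the regret by $C \eta (1 + \log^+ \Vu_T) - \log \delta_\eta$, which implies (ii).

  For (iii), the ergodic theorem and the law of large numbers for martingales give
  \begin{equation*}
    \frac1T G_T(F(\mu)) \, \longrightarrow \, \widehat L - \frac12 \int (F - \lambda)^\top \Sigma (F - \lambda) \dd \varrho
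  \end{equation*}
  for $F = \lambda$ and for each smooth $F$. Truncating $\lambda$ and then approximating in $L^2(\varrho)$, we can make the last integral arbitrarily small with $F$ smooth. Theorem~\ref{thm:bounded} thus yields $\liminf_T T^{-1} \log \Vu_T \geq \widehat L$. The reverse inequality for the upper limit holds because $\Vu/\widehat V$ is bounded.
\end{proof}

\begin{remark}
  In \cite[Theorem~5.4~(iii)]{Allan2023} it is assumed that $\lambda \in \cF^{s,K}$. Then $\widehat V \leq V^{\ast,s,K}$, and part~(i) forces $\widehat L = 0$. So no fixed ball $\cF^{s,K}$ attains a positive log-optimal growth rate, even with hindsight. By part~(iii), the model-free portfolio $\Vu$ does attain it.
\end{remark}

\appendix

\section{Controlled path estimates for the hedges}\label{sec:appendix}

In this appendix we prove the estimate which makes the strategies of Section~\ref{sec:construction} admissible on every market path. Recall $\cN_T$ from \eqref{eq:size}.

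\begin{lemma}\label{lem:controlled}
  Let $|\xi|_\iota \leq D$, $h \geq 2^{-j}$ and $|c_\lambda| \leq 1$. Each of the paths $Y^{j,h}$, $\sum_{\lambda \in \Lambda_j} c_\lambda \Psi_\lambda(\mu)$ and $Z^j$ is controlled, with $\cV_T$-norm at most $\Phi(\cN_T) 2^{js_0}$. Here $\Phi$ is a nondecreasing function which depends only on $N$ and $D$.
\end{lemma}

\begin{proof}
  The implied constants in this proof depend on $N$, $D$ and an upper bound for $\cN_T$.

  \textit{Step~1.} Let $\omega(u,t) := \|\mu\|_{p,[u,t]}^p + \|A^\mu\|_{p/2,[u,t]}^{p/2} + v^0_{u,t}$, which is superadditive. Fix $u \leq t \leq T$, and write $\omega = \omega(u,t)$ and $\eta := 2^j \omega^{1/p}$. On the convex set $\{x \in \Delta^d : \min_i x^i \geq 1/\cN_T\}$ we have $|\D^l \Psi_\lambda| \lesssim 2^{jl}$ for $l \leq 2$. Let $y := z^\lambda/h$, and consider
  \begin{equation*}
    U := \phi'(y) \Psi_\lambda(\mu), \qquad U' := h^{-1} \phi''(y) \Psi_\lambda(\mu) \otimes \Psi_\lambda(\mu) + \phi'(y) \D \Psi_\lambda(\mu).
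  \end{equation*}
  Since $|U| \lesssim 1$ and $|U'| \lesssim 2^j$, we have $|U'_{u,t}| \lesssim 2^j$ and $|R^U_{u,t}| \lesssim \eta$ if $\eta > 1$. If $\eta \leq 1$, then \eqref{eq:rough estimate}, applied with $q = p$, gives
  \begin{equation*}
    |z^\lambda_{u,t} - \Psi_\lambda(\mu_u) \cdot \mu_{u,t}| \lesssim 2^j \omega^{2/p} + 4^j \omega^{3/p} + \omega \lesssim 2^{-j} \eta^2.
  \end{equation*}
  As $h \geq 2^{-j}$, it follows that $|y_{u,t} - h^{-1} \Psi_\lambda(\mu_u) \cdot \mu_{u,t}| \lesssim \eta^2$ and $|y_{u,t}| \lesssim \eta$. The functions $\phi'$, $\phi''$ and $\phi'''$ are bounded, so Taylor's formula yields $|U'_{u,t}| \lesssim 2^j \eta$ and $|R^U_{u,t}| \lesssim \eta^2$. In both cases,
  \begin{equation*}
    |U'_{u,t}| \lesssim 2^j \eta^{p/q} = 2^{js_0} \omega^{1/q}, \qquad |R^U_{u,t}| \lesssim \eta^{s_0} = 2^{js_0} \omega^{1/r}.
  \end{equation*}
  The left-hand sides vanish unless the support of $\psi_\lambda$ contains $\mu_u$ or $\mu_t$, which happens for a bounded number of $\lambda \in \Lambda_j$. So the same estimates hold for the sum $Y^{j,h}$, whose initial data are $\lesssim 2^j$. This proves the claim for $Y^{j,h}$. The argument also applies with the constant $c_\lambda$ in place of $\phi'(y)$.

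  \textit{Step~2.} Let $Z = x - \Gamma$ be one component of \eqref{eq:Skorokhod}, with $x = 2^j(\mu^i - \mu^i_0)$. We take the constant derivative $Z' = 2^j e_i$, so that $R^Z_{u,t} = -\Gamma_{u,t}$.

  Consider an interval on which $|\Gamma|$ increases by $1$. If $Z$ touches both barriers in it, then on some subinterval $Z$ passes from one to the other while $\Gamma$ is constant, and $x$ has an increment of size $2$. Otherwise, between the first and the last contact with the barrier, $\Gamma$ is monotone and $Z$ has zero increment, so $x$ has an increment of size $1$. Counting such intervals, we obtain $|\Gamma|_T \leq 1 + \|x\|_{p,[0,T]}^p$.

  If $|\Gamma_{u,t}| \leq 4$, then $|\Gamma_{u,t}|^r \leq 4^{r-1} |\Gamma_{u,t}|$. If $|\Gamma_{u,t}| > 4$, then $|x_{u,t}| \geq |\Gamma_{u,t}|/2 > 1$, so $|\Gamma_{u,t}|^r \leq 2^r |x_{u,t}|^p$. Summing over any partition gives
  \begin{equation*}
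    \|\Gamma\|_{r,[0,T]}^r \lesssim 1 + \|x\|_{p,[0,T]}^p \lesssim 2^{jp}.
  \end{equation*}
  Since $p/r = s_0$, this is the claim for $Z^j$.
\end{proof}

\end{document}
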